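\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\aG}{\alpha_\Gamma}

\begin{document}
\title{\bf Sharp local estimates and arbitrarily large singular solutions for conformally invariant fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $f(\lambda(A^u))=K(x)$ for a concave operator $(f,\Gamma)$ and a positive nonconstant function $K$. We determine the H\"older regularity of $K$ that forces the bound $u\le C|x|^{-(n-2)/2}$ at an isolated singularity. The critical exponent depends only on the cone $\Gamma$, and it equals $(n-2k)/2$ for the $\sigma_k$-curvature. In particular, for the $\sigma_k$-curvature the bound holds for every $K\in C^{1,1}$ if and only if $n\le 2k+3$. When $n\ge 2k+5$, singular solutions can be arbitrarily large even for $K\in C^\infty$. We also find the exact range of validity of the associated $\sup\times\inf$ inequalities.
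\end{abstract}

\section{Introduction}

Let $n\ge3$. This paper concerns positive $C^2$ solutions of
\begin{equation}\label{eq}
f(\lambda(A^u))=K(x),\qquad \lambda(A^u)\in\Gamma ,
\end{equation}
in a ball or a punctured ball of $\R^n$, where $K$ is a positive function. Here $\lambda(A^u)$ lists the eigenvalues of the Schouten tensor of $u^{4/(n-2)}|dx|^2$ with respect to that metric. We make the usual assumptions:
\begin{itemize}
\item $\Gamma$ is an open convex symmetric cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$, where $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$ and $\sigma_k$ is the $k$-th elementary symmetric function;
\item $f\in C^\infty(\Gamma)\cap C(\overline\Gamma)$ is symmetric, concave and homogeneous of degree one, with $f>0$ and $\partial_if>0$ in $\Gamma$, and $f=0$ on $\partial\Gamma$.
\end{itemize}
We normalize $f(1,\dots,1)=n$. The main examples are multiples of $\sigma_k^{1/k}$ and of $(\sigma_k/\sigma_l)^{1/(k-l)}$ on $\Gamma_k$.

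The analysis of an isolated singularity starts from the scale-invariant bound
\begin{equation}\label{bound}
u(x)\le C|x|^{-\frac{n-2}{2}}\qquad\text{for } 0<|x|\le1 .
\end{equation}
For $f=\sigma_1$ and constant $K$, this bound is due to Caffarelli, Gidas and Spruck \cite{CGS}. For $f=\sigma_1$ and variable $K$, sufficient regularity and flatness conditions were found by Chen and Lin \cite{CL,Lin}, Zhang \cite{Z}, and Taliaferro and Zhang \cite{TZ}. Some condition is needed. Leung \cite{Le} gave a counterexample with Lipschitz $K$ for $n\ge5$, and Taliaferro \cite{T} constructed arbitrarily large solutions with $K\in C^1$ for $n\ge6$.

For fully nonlinear equations with constant $K$, Li and Li \cite{LL} proved a $\sup\times\inf$ inequality and Li \cite{Li} proved \eqref{bound}. Han, Li and Teixeira \cite{HLT} then obtained the asymptotics of singular solutions in the $\sigma_k$ case. For variable $K$, blow-up analysis has been carried out for $\sigma_k$ with $k\ge n/2$; see \cite{Han,TW,LNW1}. For $2\le k<n/2$, the closest work we know is that of Li, Nguyen and Wang \cite{LNW2} on axisymmetric solutions on the sphere. There $(n-2k)/2$ appears as the flatness order below which blow-up with unbounded energy can occur. For $2\le k<n/2$ and nonconstant $K$, we know of no earlier proof of \eqref{bound} without symmetry, and of no counterexample.

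We ask how regular $K$ must be for \eqref{bound} to hold, and we answer this for every $(f,\Gamma)$. Following Li and Nguyen \cite{LN}, let $\mu\in[0,n-1]$ be defined by $(-\mu,1,\dots,1)\in\partial\Gamma$. Put
\begin{equation}\label{aG}
\aG=\frac n2\cdot\frac{\mu-1}{\mu+1}\le\frac{n-2}{2}.
\end{equation}
For $\Gamma_k$ we have $\mu=(n-k)/k$ and $\aG=(n-2k)/2$.

\begin{definition}
Let $\Lambda^\alpha=C^{0,\alpha}$ for $0<\alpha\le1$, and $\Lambda^\alpha=C^{1,\alpha-1}$ for $1<\alpha\le2$. Let $\Lambda^1_o=C^1$. For $\alpha\in(0,2)\setminus\{1\}$, let $\Lambda_o^\alpha$ consist of those $K\in\Lambda^\alpha$ whose H\"older quotient (that of $DK$, if $\alpha>1$) tends to zero uniformly as $|x-y|\to0$.
\end{definition}

On a closed ball, $\Lambda^{\alpha'}\subset\Lambda_o^\alpha$ whenever $\alpha'>\alpha$. Our first result needs no assumption on the critical points of $K$.

\begin{theorem}\label{T1}
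Let $0<\alpha<2$ and $\alpha\ge\aG$, and let $K\in\Lambda_o^\alpha(\overline B_2)$ be positive. Then every positive solution $u\in C^2(B_2\setminus\{0\})$ of \eqref{eq} satisfies \eqref{bound} for some constant $C$.
\end{theorem}

With slightly less regularity there is no bound at all.

\begin{theorem}\label{T2}
Suppose that $\aG>0$, and let $\varphi:(0,1)\to(0,\infty)$ be any function. There are a positive function $K$ on $\R^n$ and a positive solution $u\in C^\infty(\R^n\setminus\{0\})$ of \eqref{eq} such that
$$
\limsup_{x\to0}\frac{u(x)}{\varphi(|x|)}=\infty .
$$
Moreover, $K=2n$ and $u=(1+|x|^2)^{-(n-2)/2}$ for $|x|\ge1$, and:
\begin{enumerate}
\item[(i)] if $\aG\le2$, then $K\in\Lambda^{\aG}(\R^n)$;
\item[(ii)] if $\aG>2$, then $K\in C^\infty(\R^n)$, and $K$ can be taken arbitrarily close to $2n$ in $C^\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus \eqref{bound} holds for all positive $K\in C^{1,1}$ if and only if $\aG<2$. For the $\sigma_k$-curvature the two theorems give the following table.
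\begin{center}
\begin{tabular}{c|c|c}
dimension & \eqref{bound} holds if $K$ is in & \eqref{bound} fails for some $K$ in\\ \hline
$n\le 2k$ & any H\"older class & \\
$n=2k+1$ & $\Lambda_o^{1/2}$ & $C^{0,1/2}$\\
$n=2k+2$ & $C^1$ & $C^{0,1}$\\
$n=2k+3$ & $\Lambda_o^{3/2}$ & $C^{1,1/2}$\\
$n=2k+4$ & & $C^{1,1}$\\
$n\ge2k+5$ & & $C^\infty$
\end{tabular}
\end{center}
When $\aG=2$, we do not decide whether $C^{1,1}$ can be improved to $C^2$ in the counterexample. The case $k=1$ overlaps with the semilinear results cited above.
\end{remark}

The same arguments determine when the inequality of \cite{LL}, or a weaker form of it, holds for variable $K$.

\begin{theorem}\label{T3}
Let $0<\theta\le1$ and $0<\alpha\le2$. Consider positive solutions $u\in C^2(B_2)$ of \eqref{eq} with positive $K\in\Lambda^\alpha(\overline B_2)$. The inequality
\begin{equation}\label{harnack}
\Big(\sup_{B_1}u\Big)^\theta\,\inf_{B_2}u\le C
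\end{equation}
holds, with $C$ depending only on $n,f,\Gamma,\alpha,\theta$ and upper bounds for $\|K\|_{\Lambda^\alpha}$ and $1/\min K$, if and only if $\alpha\ge(1+\theta)\aG$.
\end{theorem}

We prove the estimates by the method of moving spheres \cite{LZ}. As in \cite{CL,Z,TZ}, an auxiliary function absorbs the variation of $K$. For a fully nonlinear equation, the linearized operator alone gives only the semilinear exponent $(n-2)/2$. We therefore use it only where the curvature of the barrier stays bounded. Beyond that region we continue the barrier by an exact solution of the degenerate equation $\lambda(A^u)\in\partial\Gamma$, and matching the two pieces produces $\aG$. The gradient of $K$ is handled by displacing the center of the spheres, so that it contributes with a favorable sign. Since $K$ is only H\"older continuous, the local estimates of \cite{GW,Ch} do not apply, and we replace them by an averaging argument.

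Like those of \cite{Le,T}, our counterexamples consist of bubbles accumulating at the origin. We do not add the bubbles together. Each one is inserted in a small ball by solving a radial equation.

Section \ref{S2} collects the tools, including a compactness result for blow-up sequences. Section \ref{S3} proves Theorem \ref{T1} and the sufficiency in Theorem \ref{T3}. Section \ref{Sec4} proves Theorem \ref{T2} and the necessity in Theorem \ref{T3}.

\section{Preliminaries}\label{S2}

We work with $v=u^{-2/(n-2)}$, for which
$$
A^u=A[v]:=vD^2v-\tfrac12|Dv|^2I .
$$
Let $\mathcal G$ be the convex cone of symmetric matrices with eigenvalues in $\Gamma$. Put $F(M)=f(\lambda(M))$ on $\mathcal G$, and $F=0$ elsewhere. Then $F$ is continuous and nondecreasing, and it is smooth and concave on $\mathcal G$. Also $F(I)=n$, and $DF(tI)=I$ for $t>0$. By concavity and homogeneity,
\begin{equation}\label{conc}
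F(M+N)\ge F(M)+F(N),\qquad F(M)\le DF(N)\cdot M\qquad(M,N\in\mathcal G).
\end{equation}
Equation \eqref{eq} now reads $F(A[v])=K$. It is invariant under rigid motions and under the maps $v\mapsto v(\lambda x)/\lambda$ and $v\mapsto|x|^2v(x/|x|^2)$, provided $K$ is composed with the same change of variables. We have $A[cv]=c^2A[v]$ and $A[1+|x|^2]=2I$. Since $\Gamma\subset\Gamma_1$, solutions satisfy $v\Delta v\ge\frac n2|Dv|^2$. Hence $v$ is subharmonic and $u$ is superharmonic.

For radial $v=v(r)$, the matrix $A[v]$ has the radial eigenvalue $\lambda_1=vv''-\frac12v'^2$ and the tangential eigenvalue $\lambda_2=vv'/r-\frac12v'^2$. Let a dot denote $d/d\tau$ with $\tau=\log r$, and put $s=r/v$ and $p=\dot s/s$. Then
\begin{equation}\label{rad}
\lambda_2=\frac{1-p^2}{2s^2},\qquad \dot p=-s^2(\lambda_1+\lambda_2),\qquad\dot\lambda_2=p(\lambda_1-\lambda_2).
\end{equation}

\begin{lemma}\label{twopole}
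Let $\gamma>0$ with $2\gamma+1\ge\mu$, let $c_1,c_2>0$, and let $x_0\ne0$. Then
$$
\Psi=\big(c_1|x-x_0|^{-2\gamma}+c_2|x|^{-2\gamma}\big)^{-1/\gamma}
$$
satisfies $F(A[\Psi])=0$ away from $0$ and $x_0$.
\end{lemma}

\begin{proof}
An inversion centered at $x_0$ and a translation turn $\Psi$ into $(c_1+c_3r^{-2\gamma})^{-1/\gamma}$ with $c_3>0$. For this function $p=\tanh\gamma(\tau-\tau_0)$ for some $\tau_0$. By \eqref{rad}, $\lambda_2>0$ and $\lambda_1=-(2\gamma+1)\lambda_2$. So the eigenvalues do not lie in $\Gamma$.
\end{proof}

The next lemma goes back to \cite{Li,CLN}. We include the short proof.

\begin{lemma}\label{touch}
Let $K>0$ be continuous in an open set $\Omega$, and let $z\in\Omega$. Let $v$ be a bounded positive $C^2$ solution in $\Omega\setminus\{z\}$, and set $v(z)=\limsup_{x\to z}v(x)$. If a positive $C^2$ function $\psi$ touches $v$ from above at a point of $\Omega$, then $F(A[\psi])\ge K$ at that point.
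\end{lemma}

\begin{proof}
Only the point $z$ needs proof. Take $z=0$. The extended function $v$ is subharmonic. Fix $\eta>0$. For small $\xi\in\R^n$, let $x_\xi$ maximize $v-\psi-\eta|x|^2-\xi\cdot x$ on a fixed small closed ball. Both $x_\xi$ and the maximum value tend to zero with $\xi$.

If $x_\xi=0$ for all $|\xi|\le\epsilon$, then $v\le\psi+\eta|x|^2-\epsilon|x|$ near $0$. This contradicts the sub-mean value inequality. Hence $x_\xi\neq0$ along some sequence $\xi\to0$. Use the equation at these points, and then let $\xi\to0$ and $\eta\to0$.
\end{proof}

We quote two results. The first is the Liouville theorem of \cite{LL}, in the $C^{1,1}$ form proved by Li, Nguyen and Wang.

\begin{theorem}[\cite{LNW3}]\label{Liou}
If $v\in C^{1,1}_{loc}(\R^n)$ is positive and $F(A[v])=2n$ almost everywhere, then $v=c+|x-x_0|^2/c$ for some $c>0$ and $x_0\in\R^n$.
\end{theorem}

The second is a special case of the inhomogeneous version of Savin's theorem \cite{Sa}, proved by Fan; see also \cite{LiZ}.

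\begin{theorem}[\cite{Fan}]\label{Savin}
Let $0<\beta<1$. Let $G(M,q,z,x)$ be nondecreasing in $M$, with $G(0,0,0,x)=0$. Suppose that $\|G\|_{C^2}\le C_0$ and $D_MG\ge C_0^{-1}I$ on the set $\mathcal N=\{|M|,|q|,|z|\le\rho_0,\ x\in B_1\}$. There are $\delta,C>0$, depending only on $n,\beta,\rho_0,C_0$, with the following property. If $|D_xG|\le\delta$ on $\mathcal N$, and $\psi\in C^2(B_1)$ solves $G(D^2\psi,D\psi,\psi,x)=g$ with $\|\psi\|_{L^\infty}+\|g\|_{C^{0,\beta}}\le\delta$, then $\|\psi\|_{C^{2,\beta}(B_{1/2})}\le C$.
\end{theorem}

The following lemma replaces the local second derivative estimates of \cite{GW,Ch}. It applies the maximum principle to an average of the solution, so that $K$ is never differentiated. Radial averages are also used, for $k$-Hessian equations, in \cite{JLZ}.

\begin{lemma}\label{avg}
For each $H\ge1$ there is $M=M(n,H)$ with the following property. Let $R\ge1$, and let $v_j\in C^2(\overline B_{R+1})$ satisfy
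$$
F(A[v_j])\to2n\ \text{uniformly},\qquad v_j\ge20R^2,\qquad v_j(x)\le Hv_j(y)\ \text{ for }|x-y|\le1 .
$$
Then a subsequence of $v_j/v_j(0)$ converges uniformly on $B_{R/2}$ to a positive function $V$ with $0\le\Delta V\le MR^{-2}V$ in the sense of distributions.
\end{lemma}

\begin{proof}
We drop the index $j$. Constants depend only on $n$ and $H$. Choose $0<\epsilon=\epsilon_j\to0$ with $|F(A[v])-2n|\le\epsilon$, and put $K_1=2n+\epsilon$. The operator
$$
S[v]=v^{-1}A[v]=D^2v-\frac{|Dv|^2}{2v}I
$$
is homogeneous of degree one and satisfies $S[v_1+v_2]\ge S[v_1]+S[v_2]$. Let $b=1+|x|^2$, so that $b\le v/4$. By \eqref{conc},
$$
F(A[v+\epsilon b])\ge F(A[v])+2n\epsilon v/b\ge 2n-\epsilon+8n\epsilon .
$$
For large $j$, the function $w=(v+\epsilon b)/(1+\epsilon/2)$ therefore satisfies
\begin{equation}\label{wv}
w<v\le(1+\epsilon/2)w,\qquad F(A[v])\le K_1\le F(A[w]).
\end{equation}

Let $\zeta=c_n(1-|y|^2)_+^3$ have integral one. Put $w_r(x)=\int w(x+ry)\zeta(y)\,dy$ and $\eta=1-|x|^2/R^2$. We claim that
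\begin{equation}\label{N}
N:=\sup_{|x|\le R,\ 0<r\le1}\frac{\eta^2}{r^2}\log\frac{w_r}{v}\le\frac{C}{R^2}.
\end{equation}
We may assume $N>0$. Since $w<v$, the supremum is attained at some $(x,r)$ with $|x|<R$ and $r>0$. Put $\Phi=Nr^2\eta^{-2}$ and $m=N/\eta(x)^2$. The function $\log w_r-\log v-\Phi$ attains its maximum, zero, at $(x,r)$. Consequently $mr^2\le\log H$ and $\partial_r\log w_r\ge2mr$ there. The latter also holds if $r=1$.

Let $\E$ denote integration against the probability measure $w(x+ry)\zeta(y)\,dy/w_r(x)$, which is comparable to $\zeta\,dy$. Define $X$, $G$, $Z$ and $Y\ge0$ by
$$
X(y)=D\log w(x+ry),\quad G=\E X=D\log w_r(x),\quad Z=-D\zeta/\zeta,\quad \E|X-G|^2=r^2Y^2 .
$$
We have $\E|Z|^2\le C$. Integration by parts gives $\E Z=rG$, so $r|G|\le C$. Integrating $\Delta w\ge\frac n2|Dw|^2/w$ against $\zeta$ gives
$$
\tfrac n2|G|^2\le\tfrac n2\E|X|^2\le r^{-1}\E[X\cdot Z]\le|G|^2+CY .
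$$
Hence $|G|^2\le CY$. Since $y\zeta=-\frac18D((1-|y|^2)\zeta)$, another integration by parts gives $|\E y|\le r(|G|+rY)$. Thus
$$
2mr\le\E[y\cdot X]\le rY+r|G|(|G|+rY)\le CrY .
$$
We have shown that
\begin{equation}\label{mY}
m+|G|^2\le CY .
\end{equation}

Write
$$
W[v]=v^{-2}A[v]=D^2\log v+D\log v\otimes D\log v-\tfrac12|D\log v|^2I .
$$
At $x$ we have the identity
$$
W[w_r]=B+\tfrac12r^2Y^2I,\qquad B=w_r^{-1}\int S[w](x+ry)\,\zeta(y)\,dy .
$$
By concavity, \eqref{wv} and Jensen's inequality, $F(B)\ge K_1w_r^{-2}$. The conditions for a maximum in $x$ give
$$
W[v]\ge W[w_r]-C\big(|D^2\Phi|+|G||D\Phi|+|D\Phi|^2\big)I .
$$
Put $\omega=(NR^2)^{-1/2}$. Then $|D\Phi|\le C\omega m^{3/2}r^2$ and $|D^2\Phi|\le C\omega^2m^2r^2$. By \eqref{mY} and $mr^2\le C$, the error term is at most $C(\omega+\omega^2)r^2Y^2$.

If $\omega$ is not small, then \eqref{N} holds. If $\omega$ is small, then $W[v]\ge B+\frac14r^2Y^2I$, and hence
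$$
K_1v^{-2}\ge F(W[v])\ge K_1v^{-2}e^{-2mr^2}+\tfrac n4r^2Y^2 .
$$
This gives $Y^2\le Cmv^{-2}$. By \eqref{mY}, $N\le m\le Cv^{-2}\le CR^{-2}$. This proves \eqref{N}.

Since $w$ is subharmonic, we obtain
$$
w\le w_r\le(1+\epsilon/2)e^{Cr^2/R^2}w\qquad\text{in }B_{R/2},\quad 0<r\le1 .
$$
The functions $w/v(0)$ are bounded above and below, uniformly in $j$. For fixed $r$, their averages are uniformly Lipschitz. So a subsequence converges uniformly to a continuous $V>0$, and $V\le V_r\le e^{Cr^2/R^2}V$ at interior points for small $r$. Letting $r\to0$ proves the lemma.
\end{proof}

\begin{proposition}\label{blow}
Let $0<\beta<\beta_0<1$ and $R_j\to\infty$. Let $v_j\in C^2(B_{R_j})$ satisfy $v_j\ge1/2$, $v_j(0)=1$ and $F(A[v_j])=K_j$. Suppose that $K_j\to2n$ in $C^{0,\beta_0}_{loc}(\R^n)$. Then a subsequence of $v_j$ converges in $C^{2,\beta}_{loc}(\R^n)$ to $c+|x-x_0|^2/c$ for some $c>0$ and $x_0\in\R^n$.
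\end{proposition}

\begin{proof}
Let $\rho_j(x)$ be the largest $\rho\le1$ such that $|\log v_j-\log v_j(x)|\le1$ on $\overline B_\rho(x)$. We first show that $\rho_j$ is bounded below on compact sets, uniformly in $j$.

Suppose instead that $\rho_j(x_j)\to0$ for a bounded sequence $x_j$, and put $L_j=\rho_j(x_j)^{-1/2}$. Starting from $x_j$, replace the current point $y$ by a point $y'$ with $|y'-y|\le L_j\rho_j(y)$ and $\rho_j(y')<\rho_j(y)/2$, as long as such a point exists. The total displacement is at most $2L_j\rho_j(x_j)$. For fixed $j$, the function $\rho_j$ is bounded below on compact sets, so the process stops at some $y_j$. Put $\bar\rho_j=\rho_j(y_j)$ and
$$
\hat v_j(x)=v_j(y_j+\bar\rho_jx)/\bar\rho_j\ge1/(2\bar\rho_j)\to\infty .
$$
Lemma \ref{avg} applies to $\hat v_j$ with $H=e^2$ and every $R$. By a diagonal argument, $\hat v_j/\hat v_j(0)$ converges locally uniformly to a positive harmonic function on $\R^n$, which must be $1$. This contradicts $\max_{\overline B_1}|\log(\hat v_j/\hat v_j(0))|=1$.

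It follows that $v_j$ is locally uniformly bounded. Moreover, Lemma \ref{avg} applies with $R=1$ after rescaling a small fixed ball around any point. So a subsequence converges locally uniformly to some $v\ge1/2$ with locally bounded Laplacian. This limit is a viscosity solution of $F(A[v])=2n$ and lies in $W^{2,q}_{loc}$ for all $q<\infty$. Hence it is $C^1$ and solves the equation almost everywhere.

If $\Gamma=\Gamma_1$, then $f$ is concave and positive on each hyperplane $\{\sigma_1=t\}$ with $t>0$. So $f=\sigma_1$, and $v$ is smooth. If $\Gamma\neq\Gamma_1$, then $\overline\Gamma$ contains no nonzero vector with $\sigma_1=0$, because the permutations of such a vector generate the whole hyperplane $\{\sigma_1=0\}$ as a convex cone. Thus $|M|\le C\operatorname{tr}M$ on $\mathcal G$, and $v\in C^{1,1}_{loc}$. In both cases Theorem \ref{Liou} identifies $v$.

Finally, fix $\bar x$ and put $\psi_j(x)=\rho^{-2}(v_j-v)(\bar x+\rho x)$. This function solves $G=K_j(\bar x+\rho x)-2n$, where
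$$
G(M,q,z,x)=F\big((v+\rho^2z)_+(D^2v+M)-\tfrac12|Dv+\rho q|^2I\big)-2n
$$
and $v$ and its derivatives are evaluated at $\bar x+\rho x$. Here $|D_xG|\le C\rho$ near $(M,q,z)=0$. For small fixed $\rho$ and large $j$, Theorem \ref{Savin} bounds $\psi_j$ in $C^{2,\beta_0}(B_{1/2})$. Convergence in $C^{2,\beta}_{loc}$ follows.
\end{proof}

\section{Local estimates for regular $K$}\label{S3}

Both estimates follow from the next proposition.

\begin{proposition}\label{main}
Let $0<\beta<1$, $0<\alpha_0<n/2$ and $\alpha_0\ge\aG$. Let $m_j\to\infty$ and $R_j/\sqrt{m_j}\to\infty$. There is no sequence $(v_j,K_j)$, with $K_j$ positive and continuous on $B_{R_j}$, that has all of the following properties.
\begin{enumerate}
\item[(a)] $0<v_j\le m_j$, and $v_j$ is a $C^2$ solution of $F(A[v_j])=K_j$ in $B_{R_j}$, except possibly at one point $z_j$, where $|z_j|\to\infty$.
\item[(b)] $v_j\to1+|y|^2$ in $C^{2,\beta}_{loc}(\R^n)$.
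\item[(c)] $|K_j(y)-K_j(0)-\ell_j\cdot y|\le\delta_j(1+|y|^2)$ in $B_{R_j}$, where $\ell_j\in\R^n$ and
$$\delta_j+|\ell_j|^{n/2}=o(m_j^{-\alpha_0}).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that such a sequence exists, and extend $v_j$ to $z_j$ as in Lemma \ref{touch}. After rotations, $\ell_j=|\ell_j|e$ for a fixed unit vector $e$. Define $\gamma>0$ by
$$
\alpha_0=\frac{n\gamma}{2(\gamma+1)} .
$$
Then $2\gamma+1\ge\mu$ by \eqref{aG}. Put $r_1=\frac12m_j^{-1/2}$. Since $\alpha_0<n/2$, we can choose $d=d_j>0$ such that
\begin{equation}\label{d}
\delta_j+|\ell_j|^{n/2}+r_1^n=o(d^n),\qquad d^n=o(m_j^{-\alpha_0}).
\end{equation}
In particular,
\begin{equation}\label{d2}
d^2(d/r_1)^{2\gamma}=4^\gamma(d^nm_j^{\alpha_0})^{(2+2\gamma)/n}\to0 .
\end{equation}
Below, $j$ is large, $r=|x|$, and all estimates are uniform in the parameter $\lambda$.

\medskip
\emph{Step 1. The reflected functions.} We use spheres of radius $\lambda\in[1,2]$ centered at $-e$. Define
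$$
v_\lambda(x)=\lambda^{-1}v_j(\lambda x-e),\qquad v_\lambda^*(x)=r^2v_\lambda(x/r^2),
$$
$$
K_\lambda(x)=K_j(\lambda x-e),\qquad K_\lambda^*(x)=K_\lambda(x/r^2).
$$
The starred functions are defined on $\Omega=\{r_1\le r\le1\}$, and $v_\lambda^*$ solves the equation with right-hand side $K_\lambda^*$, except at one point at most. By (a),
\begin{equation}\label{inner}
v_\lambda^*\le1/4\qquad\text{on }\{r=r_1\}.
\end{equation}
By (b), $v_\lambda\to b_\lambda$ in $C^{2,\beta}(\overline B_1)$, and $v_\lambda^*\to b_\lambda^*$ in $C^2$ away from $0$, where
\begin{equation}\label{b}
b_\lambda=\frac2\lambda-2e\cdot x+\lambda r^2\ge\frac12,\qquad b_\lambda-b_\lambda^*=\frac{2-\lambda^2}{\lambda}(1-r^2).
\end{equation}
Put $t=\lambda|\ell_j|$ and $g(x)=(1-r^{-2})\,e\cdot x$. By (c),
\begin{equation}\label{K}
K_\lambda-K_\lambda^*\le tg+C\delta_jr^{-2}\qquad\text{in }\Omega .
\end{equation}

Let $a=DF(A[v_\lambda])$, so that $a\to I$ in $C^{0,\beta}(\overline B_1)$. For any function $\phi$,
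\begin{equation}\label{exp}
a\cdot A[v_\lambda-\phi]=K_\lambda-L\phi+a\cdot A[\phi],
\end{equation}
where
$$
L\phi=v_\lambda\,a\cdot D^2\phi-(\operatorname{tr}a)\,Dv_\lambda\cdot D\phi+(a\cdot D^2v_\lambda)\phi .
$$
The coefficients of $L$ converge uniformly to those of
$$
L^\lambda\phi=b_\lambda\Delta\phi-nDb_\lambda\cdot D\phi+2n\lambda\phi .
$$

\medskip
\emph{Step 2. Two auxiliary functions.} We first absorb the term $tg$. Write $L_0=L^{\sqrt2}$ and $b=b_{\sqrt2}$. The operator $L_0$ is symmetric with respect to the measure $b^{-n-1}dx$. It annihilates $\psi_0=1-r^2$, which is positive in $B_1$ and vanishes on $\partial B_1$. So $\psi_0$ spans its Dirichlet kernel. Reflection in the hyperplane $e\cdot x=0$ shows that
\begin{equation}\label{sign}
\int_{B_1}g\,\psi_0\,b^{-n-1}dx=-\int_{B_1}\frac{(1-r^2)^2}{r^2}\,(e\cdot x)\,b^{-n-1}dx<0,
\end{equation}
because $b$ is smaller on the side where $e\cdot x>0$.

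Let $Q=2(r-1)$. Then $L_0Q\ge2/r-C$ and $\int L_0Q\,\psi_0b^{-n-1}=0$. Also $|g|\le1/r$. For a small constant $c>0$, the function $g-L_0Q+2c/r$ is continuous on $\overline B_1\setminus\{0\}$ and tends to $-\infty$ at $0$. By \eqref{sign}, its integral against $\psi_0b^{-n-1}$ is negative. It therefore has a majorant $g_1\in C^\infty(\overline B_1)$ with $\int g_1\psi_0b^{-n-1}=0$. By the Fredholm alternative, there is a smooth $Q_1$ with $L_0Q_1=g_1$ and $Q_1=0$ on $\partial B_1$. The function $\phi_1=Q+Q_1$ vanishes on $\partial B_1$ and satisfies
$$
L_0\phi_1\ge g+2c/r,\qquad|\phi_1|+|D\phi_1|+r|D^2\phi_1|\le C .
$$
Hence there is a fixed interval $[\lambda_-,\lambda_+]\subset[1,2]$, with $\lambda_-<\sqrt2<\lambda_+$, such that
\begin{equation}\label{phi1}
L\phi_1\ge g+c/r\qquad\text{for }\lambda\in[\lambda_-,\lambda_+].
\end{equation}
From now on $\lambda$ lies in this interval.

Next we absorb the remainder in \eqref{K}. Let
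$$
P(r)=(n-2)\int_r^1\sigma^{1-n}\exp(-M\sigma^\beta)\,d\sigma .
$$
Then $P\ge0$ and $\Delta P=M\beta r^{\beta-1}|P'|$. For a large fixed $M$ we get $L^\lambda P\ge c'r^{\beta-n}$ with $c'>0$. Moreover, $P_1=P-r^{2-n}$ satisfies $|D^iP_1|\le Cr^{2+\beta-n-i}$ for $i\le2$.

The matrix $a(0)$ does not depend on $\lambda$. Put $E=(a(0)^{-1}x\cdot x)^{(2-n)/2}$, so that $a(0)\cdot D^2E=0$ away from $0$. Take a cutoff function $\chi$ supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$, and set
$$
\phi_2=P+\chi\,(E-r^{2-n}).
$$
In $B_{1/4}$ we have $\phi_2=E+P_1$, and therefore
$$
a\cdot D^2\phi_2=(a-a(0))\cdot D^2E+a\cdot D^2P_1=\Delta P+o(1)r^{\beta-n}.
$$
The lower order terms of $L\phi_2$ and $L^\lambda P$ differ by $o(1)r^{1-n}$. Outside $B_{1/4}$ we have $\phi_2\to P$ in $C^2$. Thus $\phi_2=0$ on $\partial B_1$ and, after decreasing $c$,
\begin{equation}\label{phi2}
L\phi_2\ge cr^{\beta-n},\qquad|D^i\phi_2|\le Cr^{2-n-i}\quad(i\le2).
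\end{equation}

Now put
$$
\phi=t\phi_1+d^n\phi_2,\qquad\Psi'=v_\lambda-\phi\qquad\text{on }\{d\le r\le1\}.
$$
By \eqref{d}, $t=o(d^2)$. So $|\phi|\le Cd^2$ and $|D\phi|\le Cd$ on this annulus, and
$$
|A[\phi]|\le Cd^2(t/r+d^nr^{-n})+Cd(t+d^nr^{1-n})\le Cd\,(t+d^nr^{1-n}).
$$
Also $\delta_jr^{-2}=o(1)d^nr^{\beta-n}$. Both errors are small compared with the gain $c(t/r+d^nr^{\beta-n})$ given by \eqref{phi1} and \eqref{phi2}. From \eqref{K} and \eqref{exp} we conclude that
\begin{equation}\label{strict}
a\cdot A[\Psi']<K_\lambda^*\qquad\text{on }\{d\le r\le1\}.
\end{equation}
By \eqref{conc}, $F(A[\Psi'])<K_\lambda^*$ there as well.

\medskip
\emph{Step 3. Continuation of the barrier inside $B_d$.} Let
$$
q(x)=v_\lambda(0)+Dv_\lambda(0)\cdot x+\frac{|Dv_\lambda(0)|^2}{4v_\lambda(0)}r^2 .
$$
Since $Dv_\lambda(0)\to-2e$, the function $q$ is a positive multiple of $|x-x_0|^2$ with $x_0\to2e/\lambda$. We have $|\Psi'-q|\le C_1d^2$ for $d\le r\le2d$. For a constant $N$ to be chosen, define
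$$
\Psi''=q\,\big[1+Nd^2(\omega^\gamma-1)\big]^{-1/\gamma},\qquad\omega=\frac{2d^2q(x)}{q(0)r^2},\qquad r_1\le r\le2d .
$$
This function has the form in Lemma \ref{twopole}, so $F(A[\Psi''])=0$. We have $\omega\to2$ on $\{r=d\}$ and $\omega\to1/2$ on $\{r=2d\}$. On both spheres,
$$
\Psi''-q=-\gamma^{-1}q(0)Nd^2(\omega^\gamma-1)(1+o(1)).
$$
We fix $N$ so large that $\Psi''<\Psi'$ on $\{r=d\}$ and $\Psi'<\Psi''$ on $\{r=2d\}$. Define
$$
\Psi_\lambda=\begin{cases}\Psi''& \text{if }r_1\le r\le d,\\ \min\{\Psi',\Psi''\}&\text{if }d\le r\le2d,\\ \Psi'&\text{if }2d\le r\le1.\end{cases}
$$
This function is continuous in $(x,\lambda)$, and $\Psi_\lambda=v_\lambda=v_\lambda^*$ on $\partial B_1$. By \eqref{d2},
\begin{equation}\label{close}
\sup_\Omega|\Psi_\lambda-b_\lambda|\to0 .
\end{equation}
Since $b_\lambda(0)\ge1$, it follows from \eqref{inner} that $v_\lambda^*<\Psi_\lambda$ on $\{r=r_1\}$.

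\medskip
\emph{Step 4. Moving the spheres.} We first show that $v_\lambda^*\le\Psi_\lambda$ in $\Omega$ for $\lambda=\lambda_-$. For this $\lambda$ we have $b_\lambda(0)>b_\lambda^*(0)\ge1$. Fix $\rho>0$ with $\min_{\overline B_\rho}b_\lambda>\max_{\overline B_\rho}b_\lambda^*$.

On $\{\rho\le r\le1\}$, the difference $\Psi_\lambda-v_\lambda^*$ converges in $C^1$ to a positive multiple of $1-r^2$, and it vanishes on $\partial B_1$. So it is nonnegative there. By Lemma \ref{touch}, $v_\lambda^*$ has no positive interior maximum. Hence, on $\{r_1\le r\le\rho\}$, the inequality follows from \eqref{inner} and \eqref{close}.

For $\lambda=\lambda_+$ the inequality fails on $\{r=1/2\}$, by \eqref{b}. Fix a large $j$, and let
$$
\bar\lambda=\sup\{\lambda\in[\lambda_-,\lambda_+]: v_{\lambda'}^*\le\Psi_{\lambda'}\text{ in }\Omega\text{ for all }\lambda'\in[\lambda_-,\lambda]\}.
$$
The inequality holds at $\bar\lambda$. This follows from continuity away from the exceptional point, and from the definition of $v_j(z_j)$ at that point. In particular $\bar\lambda<\lambda_+$.

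Take $\lambda=\bar\lambda$. If equality held at an interior point of $\Omega$, then $\Psi'$ or $\Psi''$ would touch $v_\lambda^*$ from above there. Both satisfy $F(A[\,\cdot\,])<K_\lambda^*$, so this contradicts Lemma \ref{touch}. Thus $w=\Psi_\lambda-v_\lambda^*$ is positive on $\{r_1\le r<1\}$.

On $\{1/2\le r\le1\}$, \eqref{strict} and \eqref{conc} give $a\cdot A[\Psi']<F(A[v_\lambda^*])\le a\cdot A[v_\lambda^*]$. Equivalently,
$$
\Psi'\,a\cdot D^2w-\tfrac12(\operatorname{tr}a)(D\Psi'+Dv_\lambda^*)\cdot Dw+(a\cdot D^2v_\lambda^*)\,w<0 .
$$
By the Hopf lemma, $\partial_rw<0$ on $\partial B_1$. Near $\partial B_1$, the function $w$ depends continuously on $\lambda$ in $C^1$. In all of $\Omega$, it is lower semicontinuous in $(x,\lambda)$. So $w\ge0$ persists for $\lambda$ slightly larger than $\bar\lambda$. This contradicts the definition of $\bar\lambda$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.} By \eqref{aG} we may decrease $\alpha$ and assume $\alpha\le(n-2)/2$. After multiplying $v$ by a constant, we may assume $K(0)=2n$. Since $u$ is positive and superharmonic, $u\ge\min_{\partial B_1}u$ in $B_1\setminus\{0\}$. So $v\le C$ there.

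If \eqref{bound} fails, there are points $x_j\to0$ with $v(x_j)/|x_j|\to0$. Let $\bar x_j$ maximize
$$
\frac{|x_j|/2-|x-x_j|}{v(x)}\qquad\text{on }\overline B_{|x_j|/2}(x_j).
$$
Put $\varepsilon_j=v(\bar x_j)$ and $\sigma_j=\frac12(|x_j|/2-|\bar x_j-x_j|)$. Then $\varepsilon_j\le v(x_j)$, $\sigma_j/\varepsilon_j\to\infty$, and $v\ge\varepsilon_j/2$ in $B_{\sigma_j}(\bar x_j)$. So Proposition \ref{blow} applies to
$$
v_j(y)=v(\bar x_j+\varepsilon_jy)/\varepsilon_j,\qquad K_j(y)=K(\bar x_j+\varepsilon_jy).
$$
After replacing $\bar x_j$ by $\bar x_j+\varepsilon_jx_0$ and $\varepsilon_j$ by $c\,\varepsilon_j$, we have $v_j\to1+|y|^2$ in $C^{2,\beta}_{loc}$ for some $\beta>0$. The singular point $z_j=-\bar x_j/\varepsilon_j$ tends to infinity.

Take $m_j=C/\varepsilon_j$ and $R_j=\varepsilon_j^{-3/4}$. Take $\ell_j=\varepsilon_jDK(\bar x_j)$ if $\alpha\ge1$, and $\ell_j=0$ otherwise. Since $\varepsilon_jR_j\to0$ and $K\in\Lambda_o^\alpha$,
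$$
|K_j(y)-K_j(0)-\ell_j\cdot y|\le o(\varepsilon_j^\alpha)\,|y|^\alpha\qquad\text{in }B_{R_j}.
$$
Also $|\ell_j|^{n/2}=o(\varepsilon_j^\alpha)$. This contradicts Proposition \ref{main} with $\alpha_0=\alpha$. \qed

\medskip
\noindent{\bf Proof of the sufficiency in Theorem \ref{T3}.} We may decrease $\alpha$ so that $\alpha\le(1+\theta)(n-2)/2$. Then $\alpha\le\min\{2,n-2\}\le n/2$. Put $\alpha_0=\alpha/(1+\theta)$, so that $\aG\le\alpha_0<n/2$.

If \eqref{harnack} fails, there are solutions $V_j=u_j^{-2/(n-2)}$, whose right-hand sides $\widetilde K_j$ obey uniform bounds, and points $x_j\in B_1$ with
$$
V_j(x_j)^\theta\sup_{B_2}V_j\to0 .
$$
In particular $V_j(x_j)\to0$. We repeat the selection of points above in $B_{1/4}(x_j)$. We multiply $V_j$ by constants, bounded above and below, so that $\widetilde K_j(\bar x_j)=2n$. Proposition \ref{blow} gives centers $\bar x_j$ and scales $\varepsilon_j\le CV_j(x_j)$ for which the rescaled solutions satisfy (b).

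Take $R_j=1/(2\varepsilon_j)$ and $m_j=\varepsilon_j^{-1}\sup_{B_2}V_j$. Then $m_j\to\infty$ by (b), and $m_j=o(\varepsilon_j^{-1-\theta})$. Since $\theta\le1$, we have $R_j/\sqrt{m_j}\to\infty$. Take $\ell_j=\varepsilon_jD\widetilde K_j(\bar x_j)$ if $\alpha>1$, and $\ell_j=0$ otherwise. Then the inequality in (c) holds with
$$
\delta_j+|\ell_j|^{n/2}=O(\varepsilon_j^\alpha)=o(m_j^{-\alpha_0}).
$$
This contradicts Proposition \ref{main}. \qed

\section{Large solutions}\label{Sec4}

In this section $\aG>0$, that is, $\mu>1$. We fix $a\in(0,2]$ and write $b=1+|x|^2$. We use a small parameter $\rho>0$, and a parameter $\delta>0$ that is small depending on $\rho$. The constants $c$ and $C$, and those implicit in $\asymp$, are independent of both. Radial solutions of the $\sigma_k$ equation are studied in \cite{CHY,LNW2}. The quantity $h$ below plays the role of the first integral used there.

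\medskip
\emph{Step 1. A radial solution.} Let
$$
\kappa(r)=2\exp\big(-\delta(1+r^2)^{a/2}\big),\qquad k(r)=-\dot\kappa/\kappa=a\delta r^2(1+r^2)^{a/2-1}\le2\delta r^a .
$$
We solve $F(A[v])=n\kappa$ for $0\le r\le r_*:=\delta^{-1/a}$. On this interval $\kappa\asymp1$ and $\int k\,d\tau\le2$.

The linearization at $b$ is $\phi\mapsto b\Delta\phi-2nx\cdot D\phi+2n\phi$. It annihilates $1-r^2$, which is positive on $\overline B_{1/2}$. So its Dirichlet problem on $B_{1/2}$ is uniquely solvable. The implicit function theorem gives a solution $v$ on $\overline B_{1/2}$ with $v=b$ on the boundary, and $v\to b$ in $C^2$ as $\delta\to0$. This solution is smooth, and it is radial by uniqueness.

We use the notation of \eqref{rad} and put $z=\kappa/\lambda_2$. Define $\vartheta(z)$ by
$$
f(1-\vartheta(z),1,\dots,1)=nz .
$$
The function $\vartheta$ is smooth, concave and decreasing on an open interval containing $(0,1]$. It satisfies
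$$
\vartheta(0+)=\mu+1>2,\qquad\vartheta(1)=0,\qquad\vartheta'(1)=-n .
$$
In particular, it is Lipschitz on $(0,1]$. The equation says that $\lambda_1=(1-\vartheta(z))\lambda_2$. By \eqref{rad},
\begin{equation}\label{ode}
\dot s=ps,\qquad\dot p=\frac{1-p^2}{2}(\vartheta(z)-2),\qquad\frac{\dot z}{z}=p\,\vartheta(z)-k,\qquad1-p^2=\frac{2\kappa s^2}{z}.
\end{equation}

Let $H$ be a solution of $z\vartheta H'=-nH$ that is positive on $(0,1)$. The coefficient $n/(z\vartheta)$ equals $1/(1-z)$ plus a smooth function near $z=1$, and it equals $n/((\mu+1)z)+O(1)$ near $z=0$. So $H$ extends smoothly across $z=1$ with a simple zero, and on $(0,1)$ we have
\begin{equation}\label{H}
H\asymp(1-z)z^{-\frac{n}{\mu+1}},\qquad-zH'\asymp z^{-\frac n{\mu+1}}\asymp1+H .
\end{equation}
The quantity $h=s^nH(z)$ tends to zero as $r\to0$. By \eqref{ode}, $\dot h=-ks^nzH'(z)>0$. Hence $h>0$ and $z<1$ for $r>0$, and
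\begin{equation}\label{h}
\dot h\asymp k\,(s^n+h).
\end{equation}
On bounded $\tau$-intervals, $\log s$ and $\log z$ stay bounded by \eqref{ode}. So $1-p^2$ stays bounded away from zero, and the solution extends to $r=r_*$. It is increasing in $r$ because $p<1$.

As $\delta\to0$, we have $v\to b$ in $C^2$ on bounded sets. So \eqref{h} gives $h(1)\ge c\delta$. By \eqref{ode} and \eqref{H},
$$
1\ge\frac{2\kappa s^2}{z}\ge c\,h^{\frac{\mu+1}{n}}s^{1-\mu}.
$$
Since $h$ is increasing, the definition of $\aG$ yields
\begin{equation}\label{neck}
s\ge c\,\delta^{\frac{1}{2\aG}}\qquad\text{for }1\le r\le r_* .
\end{equation}

\medskip
\emph{Step 2. The passage through the neck.} Put $s_0=\rho/(1+\rho^2)$ and $r_1=2/\rho$. For small $\delta$ we have $s(r_1)<s_0$, $p(r_1)<0$ and $r_1s(r_1)\asymp1$. Let $R\le r_*$ be maximal such that $s<s_0$ on $[r_1,R)$. Since $s\to r/(1+r^2)$ on bounded sets, $R\to\infty$ as $\delta\to0$.

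\begin{lemma}\label{vR}
We have $v(R)\le C_0\delta^{-1/\aG}$, with $C_0$ independent of $\rho$ and $\delta$.
\end{lemma}

\begin{proof}
Fix $z_0\in(0,1)$ such that $\vartheta\ge2+c$ on $(0,z_0]$. Consider $r\in[r_1,R]$. Where $z\le z_0$, \eqref{ode} gives $1-p^2\le C\dot p$. Where $z>z_0$, it gives $1-p^2+|\dot p|\le Cs^2$, and so $|p|\ge1/2$ if $\rho$ is small.

It follows that $\dot p>0$ at every zero of $p$. So $p$ has at most one zero $r_2$ in $[r_1,R]$. We put $r_2=R$ if it has none. It also follows that
$$
1-|p|\le1-p^2\le C\dot p+Cs^2|p|\qquad\text{on }[r_1,R].
$$
Now $s^2|p|=|s\dot s|$, and $s$ is monotone on each of $[r_1,r_2]$ and $[r_2,R]$. Hence $\int(1-|p|)\,d\tau\le C$ over $[r_1,R]$.

On $[r_1,r_2]$, the $\tau$-derivative of $\log(rs)$ is $1+p=1-|p|$. So
\begin{equation}\label{sr}
s\asymp1/r\qquad\text{on }[r_1,r_2].
\end{equation}
On $[r_2,R]$, the $\tau$-derivative of $\log v$ is $1-p=1-|p|$. So
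$$
v(R)\le Cv(r_2)=Cr_2/s(r_2)\le Cs(r_2)^{-2},
$$
and \eqref{neck} proves the lemma.
\end{proof}

\noindent{\bf Proof of the necessity in Theorem \ref{T3}.} Suppose that $\alpha<(1+\theta)\aG$. Take $a=\alpha$, fix $\rho$, and let $\delta\to0$. The function $\hat v(x)=\frac2Rv(Rx/2)$ solves the equation in $B_2$ with right-hand side
$$
2n\exp\big(-\delta R^a(R^{-2}+|x|^2/4)^{a/2}\big).
$$
Since $\delta R^a\le1$, this function is bounded in $\Lambda^a$ and bounded away from zero, uniformly in $\delta$. Moreover,
$$
\hat v(0)^\theta\sup_{B_2}\hat v\le CR^{-1-\theta}v(R).
$$
If $s(R)=s_0$, the right-hand side equals $CR^{-\theta}/s_0$. Otherwise $R=\delta^{-1/a}$, and by Lemma \ref{vR} it is at most $C\delta^{(1+\theta)/a-1/\aG}$. In both cases it tends to zero, so \eqref{harnack} fails. \qed

\medskip
\emph{Step 3. Inserting a bubble in a small ball.} From now on $a=\min\{\aG,2\}$.

\begin{lemma}\label{insert}
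For all small $\rho>0$, and all $\delta>0$ small depending on $\rho$, there is a positive function $\tilde v\in C^\infty(\R^n)$ with the following properties.
\begin{enumerate}
\item[(i)] $\tilde v=b$ outside $B_\rho$, and $\tilde v(0)\to0$ as $\delta\to0$ with $\rho$ fixed.
\item[(ii)] $F(A[\tilde v])=2n+\eta\,\Theta(x/\rho)$, where $0<\eta\le C\rho^a\delta^{1-a/\aG}$, the function $\Theta$ is supported in $B_1$, and $\|\Theta\|_{\Lambda^a}\le C$.
\item[(iii)] If $a=2$, then $\|\Theta\|_{C^i}\le C_i$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{vR}, $R=s(R)v(R)\le C_0\rho\,\delta^{-1/\aG}$. This is less than $r_*$ if $C_0\rho<1$. Hence $s(R)=s_0$ and $p(R)\ge0$. The number $\eta=\delta R^a$ satisfies the bound in (ii), and in particular it is small.

By \eqref{h} and Gronwall's inequality, $h\le C\int ks^nd\tau$, where the integral is over $0<r\le R$. On $(0,r_2]$ we have $s\le C\min\{r,1/r\}$, by \eqref{sr} and the convergence $v\to b$. Since $a<n$, this part of the integral is at most $C\delta$. The remaining part is at most $C\eta s_0^n$. As $R\to\infty$, we have $\delta\le\eta s_0^n$ for small $\delta$. Thus $h\le C\eta s_0^n$ on $(0,R]$.

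On $[R/2,R]$ we have $s_0/2\le s\le s_0$, because $|p|<1$. So \eqref{H} gives $1-z\le C\eta$ there. On the same interval, $\kappa-2$, $k$ and all their $\tau$-derivatives are $O(\eta)$. Since $\vartheta(1)=0$, repeated differentiation of \eqref{ode} shows that all $\tau$-derivatives of $z$ are $O(\eta)$. Therefore
\begin{equation}\label{l2}
|\partial_\tau^i(\lambda_2-2)|\le C_i\eta\qquad\text{on }[R/2,R],\quad i\ge0 .
\end{equation}
Also $p=\sqrt{1-2\lambda_2s^2}$ on this interval, because $1-p^2\le C\rho^2$ and $p(R)\ge0$.

Put $L=R/\rho$ and $\hat v(x)=v(Lx)/L$. On $\{r=\rho\}$ we have $\hat v=\rho/s_0=b$. Let $s_b=r/(1+r^2)$. On $[\rho/2,\rho]$, the function $y=\log(\hat v/b)$ vanishes at $r=\rho$ and solves
$$
\dot y=\sqrt{1-4s_b^2}-\sqrt{1-2\lambda_2(Lr)\,s_b^2\,e^{-2y}} .
$$
By \eqref{l2}, $y$ and all its $\tau$-derivatives are $O(\eta\rho^2)$. That is,
$$
|D^i(\hat v-b)|\le C_i\eta\rho^{2-i}\qquad\text{for }\rho/2\le|x|\le\rho .
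$$
Take a cutoff function $\chi$ supported in $B_1$ and equal to $1$ on $B_{3/4}$. Put
$$
\tilde v=b+\chi(x/\rho)(\hat v-b).
$$
For $\rho/2\le|x|\le\rho$ we get $|D^i(A[\tilde v]-2I)|\le C_i\eta\rho^{-i}$, and the same bounds hold for $F(A[\tilde v])-2n$. In $B_{3\rho/4}$,
$$
F(A[\tilde v])=2n\exp\big(-\eta(R^{-2}+|x/\rho|^2)^{a/2}\big).
$$
The functions $(R^{-2}+|x|^2)^{a/2}$ are bounded in $\Lambda^a(B_1)$ uniformly in $R\ge1$. If $a=2$, they are bounded in every $C^i(B_1)$. This proves (ii) and (iii). Finally, $\tilde v(0)=\rho\,v(0)/R\to0$ as $\delta\to0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T2}.} Fix a unit vector $e$ and let $x_i=2^{-i}e$ for $i\ge1$. Let $T_i$ be an isometry of the round metric $b^{-2}|dx|^2$ with $T_i(x_i)=0$. The balls $B_{|x_i|/4}(x_i)$ are disjoint, and on them the derivatives of $T_i$ of each order are bounded uniformly in $i$.

Choose $\rho_i\to0$ so small that $U_i=T_i^{-1}(\overline B_{\rho_i})\subset B_{|x_i|/4}(x_i)$. Let $\tilde v_i$ be given by Lemma \ref{insert} with parameters $\rho_i$ and $\delta_i$. Define
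$$
v=b\cdot\frac{\tilde v_i}{b}\circ T_i\quad\text{in }U_i,\qquad v=b\quad\text{outside }\bigcup_iU_i .
$$
Then $v\in C^\infty(\R^n\setminus\{0\})$. By conformal invariance, $F(A[v])=K$ with
$$
K=2n+\sum_ik_i,\qquad k_i=\eta_i\,\Theta_i(T_i(\cdot)/\rho_i).
$$
Each $k_i$ is smooth and supported in $U_i$, and $K>0$ when the $\rho_i$ are small. By Lemma \ref{insert}(i), we can choose $\delta_i$ so small that $u=v^{-(n-2)/2}$ satisfies $u(x_i)\ge i\,\varphi(|x_i|)$.

Suppose first that $\aG\le2$, so that $a=\aG$. By Lemma \ref{insert}(ii), the norms $\|k_i\|_{\Lambda^a}$ are uniformly bounded and $\|k_i\|_{C^0}\to0$. If $a>1$, then also $\|k_i\|_{C^1}\to0$. The supports are disjoint, so the series converges uniformly, and it converges in $C^1$ if $a>1$. Any two points meet at most two of the supports. Hence the H\"older seminorm of the sum is at most twice the supremum of the individual seminorms, and $K\in\Lambda^{\aG}(\R^n)$.

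Suppose now that $\aG>2$. Then $\eta_i\to0$ as $\delta_i\to0$ with $\rho_i$ fixed. Given an integer $i_0\ge1$, Lemma \ref{insert}(iii) allows us to decrease $\delta_i$ until $\|k_i\|_{C^{i+i_0}}\le2^{-i-i_0}$. Then $K\in C^\infty(\R^n)$ and $\|K-2n\|_{C^{i_0}}\le2^{-i_0}$. \qed

\end{document}
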